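# Minimax drift estimation for multivariate Lévy-driven equations under sup-norm risk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax sup-norm risk for the periodic drift of a multidimensional stochastic differential equation with additive Lévy noise, observed continuously or at high frequency. Neither a Brownian component nor any moment of the noise is required. For $\beta$-Hölder drifts with $\beta\ge1$, $\alpha$-stable noise, dimension $d\ge2$, horizon $T$ and sampling step $\Delta\le 1/T$, the rate is the larger of $(\Delta^{2/\alpha-1}\log T/T)^{\beta/(2\beta+d)}$ and $(\log T/T)^{\beta/(d-\alpha)}$. The first term is due to the noise, the second to the holes that the path leaves in the state space. For rotationally invariant noise, an estimator based on sign tests attains this rate without knowing $\alpha$ or $\beta$. If $\alpha<1$, coarser sampling leads to a third regime, in which aliasing holds the risk at $\Delta^\beta$. Anisotropic smoothness is also covered, and the rate is then no longer a function of the harmonic mean.

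## 1 Introduction

Lévy-driven stochastic differential equations describe deterministic motions disturbed by shocks, and are widely used in physics, climate science and finance. Nonparametric theory for their drift has mostly been developed in the presence of a nondegenerate Brownian component. In that setting Dexheimer [9] proved that a continuous record of length $T$ permits adaptive sup-norm estimation at the rate $(\log T/T)^{\bar\beta/(2\bar\beta+d)}$, where $\bar\beta$ is the harmonic mean of the smoothness indices. This is the rate for continuous diffusions [1], so the jumps only act as a nuisance. The argument needs a third moment of the Lévy measure and a Brownian-type bound on the transition density. It does not apply to

$$X_t=\xi+\int_0^t b(X_u)\,du+L_t,\qquad t\ge0,\tag{1.1}$$

when $L$ is a stable process. For pure-jump noise Girsanov's theorem is unavailable, and to our knowledge the optimal nonparametric rate has been unknown even for $d=1$.

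This paper determines that rate for periodic drifts. Suppose that $X$ is sampled with step $\Delta\le1/T$, where $\Delta=0$ means continuous observation. For rotationally invariant $\alpha$-stable noise with $0<\alpha<2$, dimension $d\ge2$ and smoothness $\beta\ge1$, the minimax sup-norm risk is of exact order

$$\Big(\frac{\Delta^{2/\alpha-1}\log T}{T}\Big)^{\frac{\beta}{2\beta+d}}\ \vee\ \Big(\frac{\log T}{T}\Big)^{\frac{\beta}{d-\alpha}}.\tag{1.2}$$

In contrast to the Brownian case, faster sampling improves the rate polynomially. The improvement ends when the accuracy is limited by the largest region the path has not visited. The resulting rate is faster than $T^{-1/2}$ whenever $2\beta>d-\alpha$. We derive (1.2) from non-asymptotic upper and lower bounds that hold for a large class of noises, for anisotropic smoothness and under a weaker sampling condition. The class includes every Lévy process with a nondegenerate Gaussian part, for which we obtain the rate of [9] together with a matching lower bound.

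Nonparametric drift estimation for discretely observed jump diffusions is studied in [16] and, with neural networks, in [15]. The closest work on pure-jump noise is that of Long and Qian [12]. For $d=1$ and $\alpha>1$ they analyse the Nadaraya–Watson estimator, whose stochastic error at bandwidth $h$ has order $(Th)^{1/\alpha-1}$ and does not decrease with $\Delta$. For parametric drifts it is known that pure-jump noise allows the faster rate $(\Delta^{2/\alpha-1}/T)^{1/2}$; see [4, 11, 13]. The second term of (1.2) has no counterpart there. It is related to the rate $(\log n/n)^{\beta/d}$ for interpolation at $n$ independent points [3] and to cover times [7, 14].

Several tools are borrowed. Multiscale sign tests appear in [10], and the choice of the simplest function that passes a multiscale test appears in [6]. Conditioning on a subordinator is a standard device; see [18]. Our second moment bound for occupation times follows [2, 5], and our lower bound for the covering time follows the idea of Matthews [14].

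Section 2 fixes the framework. Section 3 gives two-sided bounds on the time needed to visit small boxes. Section 4 contains the estimators, the lower bounds and the resulting rates. Adaptation is treated in Section 5, and Section 6 concludes. All proofs are in the appendix.

## 2 Preliminaries

### 2.1 Assumptions

In (1.1), $\xi$ is independent of $L$, and its law is arbitrary but does not depend on $b$. We observe $X_0,X_\Delta,\dots,X_{n\Delta}\in\mathbb R^d$ with $T=n\Delta$, or the whole path on $[0,T]$ if $\Delta=0$. The following conditions, with constants $\kappa\ge1$ and $\varrho\in(0,1]$, are in force throughout.

- **($\mathscr A$1)** $L_t=W_{S_t}+Z_t$, where $W$ is a standard $d$-dimensional Brownian motion, $S$ is a subordinator with $\mathbb Ee^{-\lambda S_t}=e^{-t\phi(\lambda)}$, $Z$ is a Lévy process, and the three are independent.
- **($\mathscr A$2)** $\kappa^{-1}\le\phi(1)\le\kappa$, and $\phi(\theta\lambda)\ge\kappa^{-1}\theta^\varrho\phi(\lambda)$ for all $\theta,\lambda\ge1$.
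- **($\mathscr A$3)** $\mathbb P(\sup_{u\le t}|Z_u|>r)\le\kappa t\phi(r^{-2})$ for all $t>0$ and $r\in(0,1]$.

We say that $L$ has *index* $\alpha\in(0,2]$ if $\phi(\lambda)\asymp\lambda^{\alpha/2}$ on $[1,\infty)$. The main examples are the following.

- Every Lévy process with a nondegenerate Gaussian part has index 2. Take $S_t=at$ with small $a>0$.
- Rotationally invariant stable, relativistic stable and normal inverse Gaussian processes satisfy the assumptions with $Z=0$.
- A strictly $\alpha$-stable process whose spectral measure dominates a multiple of the uniform law has index $\alpha$. It need not be symmetric.

**Definition 2.1.** Fix $K\ge1$, an integer $\mathsf k\ge2$ and $\boldsymbol\beta=(\beta_1,\dots,\beta_d)$ with $1\le\beta_1\le\dots\le\beta_d\le\mathsf k$. The class $\mathcal H(\boldsymbol\beta)$ consists of all $\mathbb Z^d$-periodic maps $b:\mathbb R^d\to\mathbb R^d$ such that

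$$|b(x)|\le K,\qquad|b(x)-b(y)|\le K|x-y|,\qquad|\nabla^{\mathsf k}_{t\mathsf e_i}b(x)|\le K|t|^{\beta_i}$$

for all $x,y$, all $|t|\le1$ and all $i\le d$. Here $\nabla^{\mathsf k}_a$ is the $\mathsf k$-th difference with step $a$. We put $\bar\beta=d/\sum_i\beta_i^{-1}$.

For non-integer $\beta_i$ this is the usual anisotropic Hölder class, up to the value of the radius.

### 2.2 Additional notation

The typical size of $L_t$ and the effective noise variance per unit time are

$$s_t=\phi^{-1}(1/t)^{-1/2},\qquad\sigma_t^2=s_t^2/t.$$

Both are nondecreasing in $t$, and we define $s_0=0$ and $\sigma_0$ as limits. For index $\alpha$ we have $s_t\asymp t^{1/\alpha}$ and $\sigma_t^2\asymp t^{2/\alpha-1}$ on $(0,1]$.

With an accuracy $\varepsilon\in(0,1/2]$ we associate the lengths $h_i=\varepsilon^{1/\beta_i}$, so that $\varepsilon\le h_1\le\dots\le h_d$. We also associate the box $Q=\prod_i[-h_i,h_i]$ and the quantities

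$$V=\prod_{i=1}^dh_i=\varepsilon^{d/\bar\beta},\qquad U=\int_0^1\prod_{i=1}^d\Big(1\wedge\frac{h_i}{s_t}\Big)dt.$$

Subsets of the state space, visits to them and densities are understood on the torus $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Superscripts denote coordinates, and $\|g\|_\infty=\max_l\sup_x|g^l(x)|$. The minimax risk is

$$\mathcal R=\inf_{\tilde b}\sup_{b\in\mathcal H(\boldsymbol\beta)}\mathbb E_b\|\tilde b-b\|_\infty.$$

In non-asymptotic statements, the positive constants $c,C,c_0,C_0,\dots$ depend only on $d,K,\mathsf k,\kappa,\varrho$, unless further dependence is indicated. Unnumbered constants may change from line to line.

## 3 Occupation bounds

The quantity $U$ is the order of the time that the process spends near a translate of $Q$ once it has found it. Independent visits should therefore occur at rate $V/U$. The next two results make this precise. For a Borel set $B$ let $N_B=\sum_{i<n}\mathbf 1_B(X_{i\Delta})$.

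**Proposition 3.1.** Let $b\in\mathcal H(\boldsymbol\beta)$, $0<\Delta\le c$ and $s_\Delta\le h_1$. If $B$ is contained in a translate of $Q$, then

$$\mathbb P_b\big(N_B\le c\,n|B|\big)\le2\exp(-cT|B|/U).$$

Hence all boxes of a grid are well sampled once $TV/U$ exceeds a large multiple of $\log(1/\varepsilon)$. The logarithm cannot be removed, even for a continuous record.

**Proposition 3.2.**

a) For every $\eta>0$ there is $c_\eta>0$ with the following property. Suppose that

$$\varepsilon\le c_\eta,\qquad V/U\le\varepsilon^\eta,\qquad TV/U\le c_\eta\log(1/\varepsilon).$$

Then there are disjoint translates $B_1,\dots,B_M$ of $Q$ such that, for every $b\in\mathcal H(\boldsymbol\beta)$ with $|b|\le\varepsilon$, the path $(X_t)_{t\le T}$ misses at least one of them with probability at least $1/3$.

b) If $L$ is symmetric, $\varepsilon\le c$ and $T\ge1$, then there is a translate of $Q$ which $(\xi+L_t)_{t\le T}$ misses with probability at least $\exp(-CTV/U)$.

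## 4 Drift estimation

Our estimators accept a candidate drift if, in every box, the next observation lies above its prediction about as often as below. Let $\Delta>0$. For a candidate $b'$ we use one of two predictions $m_{b'}(x)\in\mathbb R^d$, each with a tolerance $\vartheta$.

- **Median version.** $m^l_{b'}(x)$ is the median of $X^l_\Delta$ under the drift $b'$, given $X_0=x$, and $\vartheta=0$. This uses the law of $L$.
- **Flow version.** $m_{b'}(x)=\Phi^{b'}_\Delta(x)$, where $\Phi^{b'}$ is the flow of $\dot y=b'(y)$, and $\vartheta=13\sqrt d\,K\Delta$. This uses nothing about $L$.

A dyadic box is a set $\prod_i[k_i2^{-j_i},(k_i+1)2^{-j_i})\subset[0,1)^d$. Fix $\delta\in(0,1/2]$, and for each dyadic box $B$ put

$$D^l_B(b')=\sum_{i<n}\mathbf 1_B(X_{i\Delta})\operatorname{sgn}\big(X^l_{(i+1)\Delta}-m^l_{b'}(X_{i\Delta})\big),\qquad q_B=2\sqrt{(N_B\vee n|B|)\log\frac{d\,2^{d+3}}{\delta|B|^3}}.$$

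We call $b'$ *accepted* if

$$|D_B^l(b')|\le\vartheta N_B+q_B\quad\text{for all dyadic boxes $B$ and all }l\le d.$$

Fix a sequence that is dense in $\mathcal H(\boldsymbol\beta)$ for the sup-norm. The estimator $\hat b$ is its first accepted member, or $0$ if there is none.

**Theorem 4.1.** There are constants $c_0,C_0$ such that the following holds. Let $\Delta>0$ and suppose that $\varepsilon\in(0,1/2]$ satisfies

$$\frac{TV}{U+\sigma_\Delta^2\varepsilon^{-2}}\ge C_0\log\frac1{\delta\varepsilon}\qquad\text{and}\qquad s_\Delta\vee\Delta\le c_0h_1.\tag{4.1}$$

a) The median version satisfies $\sup_{b\in\mathcal H(\boldsymbol\beta)}\mathbb P_b(\|\hat b-b\|_\infty\ge\varepsilon)\le\delta$.

b) If $Z=0$ and $s_\Delta\le c_0\varepsilon$, the same holds for the flow version.

The numerator in (4.1) is the order of the total time spent in a box. It must exceed both the duration $U$ of one visit and the time $\sigma_\Delta^2\varepsilon^{-2}$ needed to detect a drift of size $\varepsilon$. The second condition says that a typical step does not leave the box. The next theorem shows that each of the two times is a real obstruction, and that for small noise the condition on $\Delta$ cannot be dropped.

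**Theorem 4.2.** Let $0\le\Delta\le c$ and $A\ge1$.

a) If $\varepsilon\le c$, $s_\Delta\le Ah_d$ and $TV\varepsilon^2\le A\sigma_\Delta^2\log(1/\varepsilon)$, then $\mathcal R\ge c_A\varepsilon$.

b) Under the conditions of Proposition 3.2 a), $\mathcal R\ge c\varepsilon$.

c) Under the conditions of Proposition 3.2 b), $\mathcal R\ge c\varepsilon\exp(-CTV/U)$.

d) Let $d\ge2$, $Z=0$, $\beta_1=\dots=\beta_d=\beta$ and $0<s_\Delta\le c\Delta$. If $n\Delta^{2\beta+d-1}(1\wedge\Delta^2/s_\Delta)\le A$, then $\mathcal R\ge c_A\Delta^\beta$.

For noise of index $\alpha<2\wedge d$, define

$$\mathsf D=\sum_{i=1}^d\frac1{\beta_i}-\frac{\alpha\wedge1}{\beta_1}-\frac{(\alpha-1)_+}{\beta_2},\qquad\psi=\Big(\frac{\Delta^{2/\alpha-1}\log T}T\Big)^{\frac{\bar\beta}{2\bar\beta+d}}\vee\Big(\frac{(\log T)^\iota}T\Big)^{1/\mathsf D}.\tag{4.2}$$

The last term of $\mathsf D$ is absent if $d=1$. We set $\iota=2$ if $\alpha=1$ and $\beta_1<\beta_2$, and $\iota=1$ otherwise. For $\alpha=2$ let $\psi=(\log T/T)^{\bar\beta/(2\bar\beta+d)}$. In the isotropic case $\mathsf D=(d-\alpha)/\beta$, so (4.2) reduces to (1.2).

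**Corollary 4.3.** Let $L$ have index $\alpha$, and let $T\to\infty$ and $\Delta=\Delta_T\to0$, where $\Delta=0$ is allowed.

a) Suppose that $\alpha<2\wedge d$ or $\alpha=2$. If $\Delta^{1/(\alpha\vee1)}=O(\psi^{1/\beta_1})$, then $\mathcal R\asymp\psi$.

b) Suppose that $\alpha<1$, $d\ge2$, $Z=0$ and $\beta_1=\dots=\beta_d=\beta$. If $\Delta>0$ and $n\le\Delta^{-(2\beta+d-1+(2-1/\alpha)_+)}$, then $\mathcal R\asymp\psi\vee\Delta^\beta$.

c) Suppose that $d=1$, $L$ is symmetric and $\Delta=0$. Then $\log(1/\mathcal R)\asymp\sqrt T$ if $\alpha=1$, and $\log(1/\mathcal R)\asymp T$ if $1<\alpha<2$.

**Remark 4.4.**

a) In the isotropic case with $\Delta=T^{-a}$, the two terms of (1.2) have the same polynomial order at $a=\frac{\alpha(2\beta+\alpha)}{(2-\alpha)(d-\alpha)}$. Beyond this frequency, a discrete sample gives the same rate as a continuous record.

b) The exponent $\mathsf D$ arises from $d/\bar\beta$ by deleting $\alpha$ of the roughest directions. Two classes with the same harmonic mean can therefore have different minimax rates.

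c) In Corollary 4.3 b), $\psi$ drops below $\Delta^\beta$ when $n$ exceeds $\Delta^{-\gamma}$ by a logarithmic factor, where $\gamma=(2\beta+d+2-2/\alpha)\vee(d+1-\alpha)$. This exponent is strictly smaller than the one in the corollary. Over a polynomial range of sample sizes, additional data thus do not improve the rate. The cause is a perturbation whose wavelength equals the distance travelled in one step.

d) For $d=1$ and $1<\alpha<2$ we have $U\asymp V$. By Theorems 4.1 and 4.2 a), a horizon $T=A\log n$ with $A$ large already gives the minimax rate $\Delta^{(2/\alpha-1)\beta/(2\beta+1)}$, which is polynomial in $n$.

## 5 Adaptive estimation

The acceptance rule does not depend on the smoothness, so we can adapt by taking the smoothest accepted candidate. Fix a profile $\boldsymbol\beta^\circ$ with $\beta_1^\circ=1$. The choice $\boldsymbol\beta^\circ=(1,\dots,1)$ gives the isotropic classes. For $1\le\theta\le\mathsf k/\beta^\circ_d$, the classes $\mathcal H(\theta\boldsymbol\beta^\circ)$ decrease in $\theta$.

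Among the values $\theta=1+j/\log n$, $j=0,1,\dots$, in this range, take the largest for which the dense sequence of $\mathcal H(\theta\boldsymbol\beta^\circ)$ has an accepted member. Let $\hat b_{\rm adap}$ be the first such member, or $0$ if there is none.

**Theorem 5.1.** After adjusting $c_0$ and $C_0$, both parts of Theorem 4.1 hold for $\hat b_{\rm adap}$, for every $\boldsymbol\beta=\theta\boldsymbol\beta^\circ$ with $1\le\theta\le\mathsf k/\beta_d^\circ$.

The flow version therefore adapts to the noise and to the smoothness simultaneously, with no loss in the rate.

**Corollary 5.2.** Let $d\ge2$ and $0<\Delta\le1/T$. Let $\hat b_{\rm adap}$ be the flow version for the isotropic classes with $\delta=1/T$. For every $\beta\in[1,\mathsf k]$ and every noise with $Z=0$ and index $\alpha\in(0,2]$, there is $C$ such that for large $T$

$$\sup_{b\in\mathcal H(\beta,\dots,\beta)}\mathbb P_b\big(\|\hat b_{\rm adap}-b\|_\infty\ge C\psi\big)\le1/T.$$

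Moreover, $\mathcal R\asymp\psi$ for all $0\le\Delta\le1/T$.

## 6 Conclusion

The classical nonparametric rate reflects the presence of a Brownian component. Without one, the minimax risk depends on the effective variance $\sigma_\Delta^2$, on the rate $V/U$ at which the path finds small boxes and, for index below one, on aliasing. We have obtained matching bounds in all three regimes.

The results have limits. Unlike [9], we assume additive noise and a periodic drift, and we adapt only along a given anisotropy profile. Sampling coarser than in Corollary 4.3 is not treated. The estimators are defined by a search over a function class, and we make no claim about their computational cost.

## A Auxiliary results

Let $t_0\le1/\kappa$ be a sufficiently small constant with $e^{Kt_0}\le3/2$. Put $L_t^*=\sup_{u\le t}|W_{S_u}|+\sup_{u\le t}|Z_u|$.

**Lemma A.1.** For $0<t\le t_0$, $r\in(0,1]$ and $q>0$ the following hold.

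a) $ct^{1/(2\varrho)}\le s_t\le1\wedge Ct^{1/2}$.

b) $\mathbb ES_t^{-q}\le C_qs_t^{-2q}$ and $\mathbb P(c_1s_t^2\le S_t\le2s_t^2)\ge1/5$.

c) $\mathbb P(L_t^*>r)\le C\min\{tr^{-2},(s_t/r)^{2\varrho}\}$ and $\mathbb P(L_t^*>C_1s_t)\le1/10$.

d) $\mathbb P(L_t\in Q)\ge c\prod_i(1\wedge h_i/s_t)$.

*Proof.* Concavity and ($\mathscr A$2) give $\kappa^{-2}\lambda^\varrho\le\phi(\lambda)\le\kappa\lambda$ for $\lambda\ge1$. This proves a).

For b), use $\mathbb ES_t^{-q}=\Gamma(q)^{-1}\int_0^\infty\lambda^{q-1}e^{-t\phi(\lambda)}d\lambda$ and the bound $t\phi(\theta s_t^{-2})\ge\theta^\varrho/\kappa$ for $\theta\ge1$. Since $\mathbb Ee^{-S_t/s_t^2}=e^{-1}$, we have $\mathbb P(S_t\le2s_t^2)\ge e^{-1}-e^{-2}>1/5$. Markov's inequality for $1/S_t$ then yields $c_1$.

For c), Doob's inequality given $S$ shows that

$$\mathbb P\Big(\sup_{u\le t}|W_{S_u}|>r/2\Big)\le\mathbb E\big[1\wedge4dS_tr^{-2}\big]\le C\big(1-e^{-t\phi(r^{-2})}\big).$$

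With ($\mathscr A$3) we obtain $\mathbb P(L_t^*>r)\le Ct\phi(r^{-2})$. Now $\phi(r^{-2})\le\kappa r^{-2}$, and $t\phi(r^{-2})\le\kappa(s_t/r)^{2\varrho}$ for $r\ge s_t$. Choose $C_1$ large, and then $t_0$ so small that $C_1s_{t_0}\le1$.

For d), condition on $(S,Z)$ and restrict to the event $\{c_1s_t^2\le S_t\le2s_t^2,\ |Z_t|\le C_1s_t\}$, which has probability at least $1/10$. ∎

The integrand of $U$ is nonincreasing. Hence

$$\int_0^{t_0}\mathbb P(L_t\in Q)\,dt\ge cU,\qquad U\ge t_0V,\qquad U\ge\Delta\ \text{ if }s_\Delta\le h_1.\tag{A.1}$$

Let $X_0=x$ and $t\le t_0$, and write $\Phi=\Phi^b$. Gronwall's inequality gives

$$\sup_{u\le t}|X_u-\Phi_u(x)|\le\tfrac32\sup_{u\le t}|L_u|.\tag{A.2}$$

We will repeatedly use the following representation. Put $w=W_{S_t}$ and let $I\subset\{1,\dots,d\}$. Let $\mathcal G_I$ be generated by $S$, $Z$, the bridge $(W_{S_u}-S_uw/S_t)_{u\le t}$ and the coordinates $w^i$, $i\notin I$. Given $\mathcal G_I$, the vector $w^I$ is $N(0,S_t\,\mathrm{Id})$, and the path of $X$ is a function of $w^I$. Since $S_u/S_t\le1$, Gronwall's inequality shows that $X_u$ is $e^{Ku}$-Lipschitz in $w^I$. Consequently,

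$$X_t^I=x^I+Z_t^I+w^I+F(w^I),\qquad F=\int_0^tb^I(X_u)\,du,\qquad|F|\le1,\quad\operatorname{Lip}(F)\le\tfrac12.\tag{A.3}$$

In particular, $w^I\mapsto X^I_t$ is a bijection which changes distances by a factor in $[1/2,3/2]$.

**Lemma A.2.** Let $b\in\mathcal H(\boldsymbol\beta)$.

a) For $t\le t_0$ and any starting point, $X_t^I$ has a density bounded by $Cs_t^{-|I|}$.

b) For $t\ge t_0/2$ and any starting point, the density of $X_t$ lies between $c$ and $C$.

c) For $t\le t_0$ and a fixed noise path, the image of Lebesgue measure on $\mathbb T^d$ under $x\mapsto X_t$ has density at most $2^d$.

*Proof.* By (A.3), the conditional density of $X^I_t$ at a point of the torus is at most $2^d$ times the sum of the $N(0,S_t\,\mathrm{Id})$ density over a $2/3$-separated set. This sum is at most $C(1+S_t^{-1/2})^{|I|}$, so a) follows from Lemma A.1 b).

Let $t\in[t_0/2,t_0]$ and $I=\{1,\dots,d\}$. Each point of the torus has a representative within $\sqrt d$ of $x+Z_t$, and its preimage satisfies $|w|\le\sqrt d+1$. On $\{c_1s_t^2\le S_t\le2s_t^2\}$ the conditional density is therefore at least $c$. Together with a) and the Markov property, this gives b).

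Finally, $x\mapsto X_t-x$ is periodic and $1/2$-Lipschitz, which gives c). ∎

**Lemma A.3.** Let $X_0=x$, $0<\Delta\le t_0$ and $s=s_\Delta$. Let $m=m^l_b(x)$ be either prediction.

a) For $u>0$, each of the intervals $(m,m+u)$ and $(m-u,m)$ contains $X^l_\Delta$ with probability at least $c(1\wedge u/s)$.

b) For $r\in[s,1]$ and every interval $J$,

$$\mathbb P\Big(\sup_{u\le\Delta}|L_u|>r,\ X^l_\Delta\in J\Big)\le C(s/r)^\varrho(1\wedge|J|/s).$$

c) If $Z=0$, then $|\mathbb E\operatorname{sgn}(X^l_\Delta-\Phi^l_\Delta(x))|\le13\sqrt d\,K\Delta$.

*Proof.* Condition on $\mathcal G_{\{l\}}$ with $t=\Delta$, and write $X^l_\Delta-\Phi_\Delta^l(x)=R(w^l)$. The function $R$ is increasing with slope in $[1/2,3/2]$. In particular, $X^l_\Delta$ has a positive density and its median is unique. Let

$$\Gamma=\sup_{u\le\Delta}\big|L_u-S_uw^l\mathsf e_l/S_\Delta\big|.$$

This variable is $\mathcal G_{\{l\}}$-measurable. It satisfies $\Gamma\le2L^*_\Delta$ and $\sup_{u\le\Delta}|L_u|\le\Gamma+|w^l|$. By (A.2), $|R(0)|\le\frac32\Gamma$.

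a) By (A.2) and Lemma A.1 c), $|m-\Phi^l_\Delta(x)|\le\frac32C_1s$. The event $\{c_1s^2\le S_\Delta\le2s^2,\ \Gamma\le2C_1s\}$ has probability at least $1/10$. On it, the values of $w^l$ for which $|X^l_\Delta-m|\le s$ satisfy $|w^l|\le Cs$. Hence the density of $X_\Delta^l$ is at least $c/s$ on $[m-s,m+s]$.

b) The event in question requires $\Gamma>r/2$ or $|w^l|>r/2$, and it confines $w^l$ to an interval of length $2|J|$. Every centred Gaussian density is at most $C/r$ outside $[-r/2,r/2]$. By the Cauchy–Schwarz inequality and Lemma A.1, the probability is at most

$$C|J|\big(\mathbb E[S_\Delta^{-1/2}\mathbf 1_{\{\Gamma>r/2\}}]+r^{-1}\big)\le C(s/r)^\varrho|J|/s.$$

It is also at most $\mathbb P(L^*_\Delta>r)\le C(s/r)^{2\varrho}$.

c) If $Z=0$, then $R(0)$ is the value of $\int_0^\Delta(b^l(X_u)-b^l(\Phi_u(x)))\,du$ at $w^l=0$. Thus $|R(0)|\le2K\Delta\Gamma$, and the zero of $R$ has modulus at most $4K\Delta\Gamma$. The conditional mean of the sign therefore has modulus at most $8K\Delta\Gamma/\sqrt{2\pi S_\Delta}$. Doob's inequality gives $\mathbb E[\Gamma\mid S]\le4\sqrt{dS_\Delta}$, and $32/\sqrt{2\pi}<13$. ∎

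The last lemma takes the place of Girsanov's theorem. Write $\mathrm{KL}(b,b')$ for the Kullback–Leibler divergence between the laws of the observations.

**Lemma A.4.** Let $b_0$ be constant and let $b_1=b_0+g\mathsf e_l\in\mathcal H(\boldsymbol\beta)$, where $g$ is smooth and scalar. For $0<\Delta\le t_0$,

$$\int_{\mathbb T^d}\mathrm{KL}\big(b_1(\cdot-y),b_0\big)dy\le Cn\int_{\mathbb T^d}\mathbb E^x_{b_1}\bigg[\frac1{S_\Delta}\Big(\int_0^\Delta g(X_u)du\Big)^2+\Big(\int_0^\Delta|\partial_lg(X_u)|du\Big)^2\bigg]dx.$$

*Proof.* Consider one transition from $x$ and condition on $\mathcal G_{\{l\}}$. The coordinates other than $l$ are then the same under both drifts. Up to a common translation, coordinate $l$ equals $w\sim N(0,S_\Delta)$ under $b_0$, and $w+F(w)$ under $b_1$. Here $F=\int_0^\Delta g(X_u)du$ and $|F'|\le\frac12$.

A change of variables and Gaussian integration by parts show that the conditional divergence is

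$$\mathbb E\Big[\frac{2wF+F^2}{2S_\Delta}-\log(1+F')\Big]=\mathbb E\Big[\frac{F^2}{2S_\Delta}+F'-\log(1+F')\Big]\le\mathbb E\Big[\frac{F^2}{2S_\Delta}+F'^2\Big].$$

Moreover, $|F'|\le\frac32\int_0^\Delta|\partial_lg(X_u)|du$. By convexity, the average over $\mathcal G_{\{l\}}$ bounds the divergence of one transition.

By translation, the left-hand side of the lemma equals $\mathrm{KL}(b_1,b_0)$ for a uniformly distributed starting point. Every $X_{i\Delta}$ then has density at most $C$, by Lemma A.2 b) and c). The chain rule completes the proof. ∎

## B Proofs for Section 3

*Proof of Proposition 3.1.* If $T<2t_0$, then $T|B|/U\le C$ by (A.1), and the claim is trivial for small $c$. Otherwise put $J=\lfloor t_0/\Delta\rfloor$ and $N=\sum_{i=J}^{2J-1}\mathbf 1_B(X_{i\Delta})$.

Lemma A.2 b) gives $\mathbb E^xN\ge cJ|B|$ for all $x$. Lemma A.2 a), applied with $I=\{i:h_i\le s_{j\Delta}\}$, gives

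$$\sum_{j=1}^J\sup_y\mathbb P^y(X_{j\Delta}\in B)\le C\sum_{j=1}^J\prod_i\Big(1\wedge\frac{h_i}{s_{j\Delta}}\Big)\le\frac{CU}\Delta.$$

By the Markov property and $U\ge\Delta$, we get $\mathbb E^xN^2\le C_2(U/\Delta)\,\mathbb E^xN$. With $\lambda=\Delta/(C_2U)$ it follows that

$$\mathbb E^xe^{-\lambda N}\le1-\lambda\mathbb E^xN+\tfrac12\lambda^2\mathbb E^xN^2\le e^{-c\lambda J|B|}.$$

The sample contains at least $n/(4J)$ consecutive blocks of $2J$ steps. Iterating the last bound gives $\mathbb Ee^{-\lambda N_B}\le e^{-c\lambda n|B|}$. Since $\lambda n=T/(C_2U)$, Markov's inequality finishes the proof. ∎

*Proof of Proposition 3.2.* Let $|b|\le\varepsilon$. Let $\mathcal B$ be a union of translates of $Q$, and let $\mathcal B'$ be the union of the corresponding translates of $3Q$. Suppose that $X_\tau\in\mathcal B$ and $u\le t_0$. Since $\varepsilon\le h_1$, we have $X_{\tau+u}\in\mathcal B'$ whenever $L_{\tau+u}-L_\tau\in Q$. The strong Markov property and (A.1) therefore give

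$$\mathbb P(X\text{ visits }\mathcal B\text{ during }[t',t])\le\frac CU\int_{t'}^{t+t_0}\mathbb P(X_u\in\mathcal B')\,du.\tag{B.1}$$

a) Put $\gamma=d/(2\varrho)$, $\eta'=\min\{1/(2\mathsf k),\eta/(2d+4\gamma)\}$ and $r=1/\lceil\varepsilon^{-\eta'}\rceil$. Centre $M=r^{-d}$ boxes at the points of the grid $r\mathbb Z^d$. For small $\varepsilon$ we have $h_d\le r/4$, so their mutual distances are at least $r/2$.

Suppose that the process has just entered a new box, and that $m\ge1$ boxes remain unvisited. By Lemma A.1 c), it travels a distance $r/2$ within time $t_1=cr^2$ with probability at most $1/4$. By Lemmas A.1 a) and A.2, its density after a further time $u\ge t_1$ is at most $C(1+t_1^{-\gamma}\mathbf 1_{\{u\le t_0\}})$. By (B.1), it finds one of the remaining boxes within time $t$ with conditional probability at most

$$\tfrac14+CmV(t_1^{-\gamma}+t)/U.$$

The choice of $\eta'$ gives $MVt_1^{-\gamma}/U\le C\varepsilon^{\eta/2}$. For small $\varepsilon$ and $t=c_2U/(mV)$, with $c_2$ small, the probability is therefore at most $1/2$.

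The time needed to visit all boxes is thus at least $c_2UY/V$, where $Y=\sum_{m<M}\zeta_m/m$ and the $\zeta_m$ are indicators with $\mathbb E\zeta_m\ge1/2$. With $H=\sum_{m<M}1/m$ we have $Y\le H$ and $\mathbb EY\ge H/2$. Hence $\mathbb P(Y\ge H/4)\ge1/3$. Since $H\ge\log M\ge\eta'\log(1/\varepsilon)$, the claim follows.

b) Let $a(t)$ be the probability that $L$, started uniformly on the torus, avoids $Q$ up to time $t$. By symmetry, the semigroup of the process killed in $Q$ is self-adjoint. So $a(t)=\int e^{-\lambda t}\mu(d\lambda)$ for a sub-probability measure $\mu$. Hölder's inequality gives $a(T)\ge a(t_2)^{T/t_2}$ for $T\ge t_2$.

For small $\varepsilon$ and a small constant $t_2\le t_0$, Lemma A.1 c) yields $1-a(t_2)\le1/2$. By (B.1), we also have $1-a(t_2)\le CV/U$. Hence $a(T)\ge\exp(-CTV/U)$. Finally, $a(T)$ is the average over $y\in\mathbb T^d$ of the probability that $\xi+L$ avoids $y+Q$. ∎

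## C Proofs for Section 4

*Proof of Theorem 4.1.* Write $s=s_\Delta$ and $u=\Delta\varepsilon/6$.

**Step 1: a good event.** For $a\in\{-u,0,u\}$, let $D_B^l(b,a)$ be the statistic $D^l_B(b)$ with $m_b^l$ replaced by $m_b^l+a$. By the definition of the median or by Lemma A.3 c), the signs in $D^l_B(b,0)$ have conditional means of modulus at most $\vartheta$. By Lemma A.3 a), the shifts $\pm u$ change these means by at least $p=c(1\wedge\Delta\varepsilon/s)$, downwards and upwards respectively. For small $c_0$ we have $\vartheta\le p/4$.

Let $\mathsf M$ be the martingale part of one of these statistics, or its negative. Hoeffding's lemma gives $\mathbb E\exp(\lambda\mathsf M-\lambda^2N_B/2)\le1$ for all $\lambda$. Therefore

$$\mathbb P(\mathsf M>\sqrt{2vx},\ N_B\le v)\le e^{-x}\qquad(v,x>0).$$

Take $x=\log(d2^{d+3}\delta^{-1}|B|^{-3})$ and $v=2^jn|B|$ with $0\le j\le\log_2(1/|B|)$. There are at most $1/|B|$ such values, so $\mathbb P(\mathsf M>q_B)\le\delta|B|^2/(d2^{d+3})$. The sum of $|B|^2$ over all dyadic boxes is $2^d$. With probability at least $1-\delta/2$, we thus have for all $B$ and $l$

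$$\begin{gathered}|D^l_B(b,0)|\le\vartheta N_B+q_B,\\ D^l_B(b,u)\le-(p-\vartheta)N_B+q_B,\qquad D^l_B(b,-u)\ge(p-\vartheta)N_B-q_B.\end{gathered}\tag{C.1}$$

Let $c_3\in(0,1)$ be the constant chosen in Step 2. Let $\mathscr B$ be the grid of dyadic boxes whose sides lie in $(c_3h_i/4,c_3h_i/2]$. It has at most $C/V\le C\varepsilon^{-d}$ members. By Proposition 3.1 and (4.1), with probability at least $1-\delta/2$,

$$N_B\ge cn|B|\ge cnV\qquad\text{for all }B\in\mathscr B.\tag{C.2}$$

From now on we work on the event where (C.1) and (C.2) hold.

The true drift is accepted. Almost surely no observation equals its prediction, and $m_{b'}$ depends continuously on $b'$ by Gronwall's inequality. So all $b'\in\mathcal H(\boldsymbol\beta)$ close enough to $b$ produce the same signs, and $\hat b$ is accepted. It remains to show that every $b'\in\mathcal H(\boldsymbol\beta)$ with $\varepsilon':=\|b'-b\|_\infty\ge\varepsilon$ is rejected.

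**Step 2: the error is large on a whole box.** Put $g=b'-b$. Choose $l$ and $x^*$ with $|g^l(x^*)|=\varepsilon'$. We assume $g^l(x^*)>0$, as the other case is symmetric.

For a bounded continuous function on $\mathbb R$, let $\omega_j(t)$ be the supremum of the modulus of its $j$-th differences with step at most $t$. Marchaud's inequality [8, Chapter 2, Theorem 8.1] states that

$$\omega_1(t)\le Ct\int_t^\infty\omega_{\mathsf k}(v)v^{-2}dv.$$

Along any line in direction $i$, the function $g^l$ satisfies

$$\omega_{\mathsf k}(v)\le\min\{2^{\mathsf k}\varepsilon',2Kv^{\beta_i}\}\le C\varepsilon'(1\wedge v/h_i)\quad(v\le1),\tag{C.3}$$

and $\omega_{\mathsf k}(v)\le2^{\mathsf k}\varepsilon'$ for all $v$. Hence $\omega_1(c_3h_i)\le C\varepsilon'c_3\log(e/c_3)\le\varepsilon'/(2d)$ for a small constant $c_3$. It follows that $g^l\ge\varepsilon'/2$ on $x^*+c_3Q$.

Let $B\in\mathscr B$ contain $x^*$, and put $r=c_3h_1/4$. Then $g^l\ge\varepsilon'/2$ within distance $2r$ of $B$.

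**Step 3: the predictions are separated.** We claim that

$$m^l_{b'}(x)\ge m^l_b(x)+u\qquad(x\in B).\tag{C.4}$$

Let $X$ and $X'$ start at $x\in B$ and be driven by the same noise, with drifts $b$ and $b'$. Put $u'=\Delta\varepsilon'$. For small $c_0$, Gronwall's inequality gives

$$\Big|X'^l_\Delta-X^l_\Delta-\int_0^\Delta g^l(X'_t)\,dt\Big|\le\tfrac32\sqrt d\,K\Delta u'\le u'/6.$$

So $|X'^l_\Delta-X_\Delta^l|\le7u'/6$ in all cases. Since $K\Delta\le r$, on $E=\{\sup_{t\le\Delta}|L_t|\le r\}$ the path $X'$ stays within $2r$ of $x$. On $E$ we therefore have $X'^l_\Delta-X^l_\Delta\ge u'/3$. Taking the zero noise path proves (C.4) for the flow version.

For the median version put $m=m_b^l(x)$. By Lemma A.3 a) and b),

$$\begin{aligned}\mathbb P(X'^l_\Delta\le m+u'/6)&\le\mathbb P(X_\Delta^l\le m-u'/6)+\mathbb P\big(E^c,\ m-u'/6<X^l_\Delta\le m+4u'/3\big)\\&\le\tfrac12-\big(c-C(s/r)^\varrho\big)(1\wedge u'/s).\end{aligned}$$

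This is less than $1/2$ when $c_0$ is small, which proves (C.4).

**Step 4: rejection.** By (C.4) and (C.1),

$$D^l_B(b')\le D^l_B(b,u)\le-(p-\vartheta)N_B+q_B.$$

Since $\vartheta\le p/4$, the candidate is rejected if $pN_B>4q_B$. By (C.2), $q_B^2\le CN_B\log(1/(\delta\varepsilon))$. By (C.2), the bound $U\ge\Delta$ and (4.1),

$$p^2N_B\ge\frac{cTV}{\Delta\vee\sigma_\Delta^2\varepsilon^{-2}}\ge cC_0\log\frac1{\delta\varepsilon}.$$

A large $C_0$ completes the proof. ∎

*Proof of Theorem 4.2.* Fix a smooth $\chi:\mathbb R^d\to[0,1]$ with support in $(-1,1)^d$ and $\chi(0)=1$. Let $g_y$ be the periodisation of $\tau\varepsilon\chi\big(((x^i-y^i)/h_i)_i\big)$, where $\tau\in(0,1]$ is small. Consider a sum of such functions with disjoint supports. Its $\mathsf k$-th differences in direction $i$ are bounded by $C\tau\varepsilon(1\wedge|t|/h_i)^{\mathsf k}\le C\tau|t|^{\beta_i}$. Such a sum, multiplied by a coordinate vector, therefore belongs to $\mathcal H(\boldsymbol\beta)$.

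a) Let $\Delta>0$. Apply Lemma A.4 with $b_0=0$, $g=g_0$ and $l=d$. Let $O=\int_0^\Delta\mathbf 1_Q(X_u)du\le\Delta$. For each noise path, Lemma A.2 c) gives $\int O^2dx\le C\Delta^2V$. With Lemma A.1 b) we obtain

$$\int_{\mathbb T^d}\mathrm{KL}(g_y\mathsf e_d,0)\,dy\le Cn\tau^2\varepsilon^2\Delta^2V(s_\Delta^{-2}+h_d^{-2})\le C\tau^2A^3\log(1/\varepsilon).$$

The bound extends to $\Delta=0$. Indeed, the divergence for the continuous record is the increasing limit of the divergences for the steps $2^{-j}T$, and $\sigma_t\ge\sigma_0$.

Take a grid of $M\ge c/V$ points $y_k$ for which the $g_{y_k}$ have disjoint supports. After a suitable common shift, the average of $\mathrm{KL}(g_{y_k}\mathsf e_d,0)$ over $k$ satisfies the same bound. We have $\log M\ge c\log(1/\varepsilon)$, and the alternatives are $\tau\varepsilon$-separated. Choose $\tau=cA^{-3/2}$. Fano's inequality (see [17]) bounds the largest error probability of any test between them from below by

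$$1-\frac{M^{-1}\sum_k\mathrm{KL}(g_{y_k}\mathsf e_d,0)+\log2}{\log M}\ge\frac12.$$

This proves a).

b) It suffices to consider the continuous record. Let $y_k$ be the centre of the box $B_k$ in Proposition 3.2 a). For $\theta\in\{0,1\}^M$ put $b_\theta=\sum_k\theta_kg_{y_k}\mathsf e_1$. Let $\theta^{(k)}$ be $\theta$ with the $k$-th entry changed, and let $E_k$ be the event that $k$ is the smallest index of an unvisited box.

By pathwise uniqueness, the laws under $b_\theta$ and $b_{\theta^{(k)}}$ coincide on $E_k$. So for every estimator,

$$\mathbb E_\theta\big[\|\tilde b-b_\theta\|_\infty\mathbf 1_{E_k}\big]+\mathbb E_{\theta^{(k)}}\big[\|\tilde b-b_{\theta^{(k)}}\|_\infty\mathbf 1_{E_k}\big]\ge\tau\varepsilon\,\mathbb P_\theta(E_k).$$

Summing over $k$ and averaging over $\theta$ gives $2\mathcal R\ge\tau\varepsilon/3$.

c) Apply the same inequality to the drifts $0$ and $g_y\mathsf e_1$, on the event that the box $y+Q$ from Proposition 3.2 b) is missed.

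d) Write $s=s_\Delta$ and $\varepsilon=\tau\Delta^\beta$. Choose $v\in[K/4,K/2]$ such that $\lambda=v\Delta$ is the reciprocal of an integer. Put $\ell=\Delta^2/s$, so that $\ell\ge2\lambda$.

If $\ell>1/2$, let $\zeta\equiv1$. Otherwise let $\zeta$ be a smooth periodic cut-off of width $\ell$, equal to one on an interval of length $\ell/2$, with $j$-th derivative of order $\ell^{-j}$. Define, with periodic extension,

$$a(x^1)=\zeta(x^1)\sin(2\pi x^1/\lambda),\qquad g(x)=\varepsilon\,a(x^1)\,\chi(0,x^2/\Delta,\dots,x^d/\Delta).$$

Let $b_0=v\mathsf e_1$ and $b_1=b_0+g\mathsf e_2$. For small $\tau$ both belong to the class. We have $\|g\|_\infty=\varepsilon$ and $|\nabla g|\le C\varepsilon/\Delta$. The support of $g$ lies in a box $\mathcal T$ with sides at least $c\Delta$ and volume $|\mathcal T|\le C\Delta^{d-1}(1\wedge\ell)$.

Let $\Phi=\Phi^{b_1}$, and put $F_0(x)=\int_0^\Delta g(\Phi_u(x))du=\Phi^2_\Delta(x)-x^2$. Along the flow, the second coordinate solves $\dot y=\varepsilon a(x^1+vu)f(y)$ for a fixed smooth $f$ with $|f|\le1$. This is a time change of the autonomous equation $\dot y=f(y)$. One step covers exactly one period of the sine, so

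$$|F_0(x)|\le\varepsilon\Big|\int_0^\Delta a(x^1+vu)\,du\Big|\le C\varepsilon\Delta\lambda/\ell\le C\varepsilon s.$$

Also, $F_0$ vanishes outside a set of volume $C|\mathcal T|$. By (A.2),

$$\Big|\int_0^\Delta g(X_u)du-F_0(x)\Big|\le\frac{C\varepsilon}\Delta\sup_{u\le\Delta}|L_u|\int_0^\Delta\big(\mathbf 1_{\mathcal T}(X_u)+\mathbf 1_{\mathcal T}(\Phi_u(x))\big)du.$$

Likewise, $\int_0^\Delta|\partial_2g(X_u)|du\le C\varepsilon\Delta^{-1}\int_0^\Delta\mathbf 1_{\mathcal T}(X_u)du$.

Square these bounds and integrate over $x$ using Lemma A.2 c). Since $\mathbb E[\sup_{u\le\Delta}|L_u|^2\mid S]\le4dS_\Delta$ and $s^2\,\mathbb ES_\Delta^{-1}\le C$, Lemma A.4 gives

$$\int_{\mathbb T^d}\mathrm{KL}(b_1(\cdot-y),b_0)\,dy\le Cn\varepsilon^2|\mathcal T|\le C\tau^2A.$$

For $\tau=cA^{-1/2}$, some translate of $b_1$ has divergence at most $1/2$ from $b_0$. Pinsker's inequality and the two-point bound give $\mathcal R\ge\varepsilon/4$. ∎

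*Proof of Corollary 4.3.* For $\alpha<2$, split the integral defining $U$ at $h_1^\alpha$ and $h_2^\alpha$. This gives

$$U\asymp\begin{cases}h_1^\alpha,&\alpha<1,\\h_1\log(eh_2/h_1),&\alpha=1,\\h_1h_2^{\alpha-1},&1<\alpha<2,\end{cases}$$

where $h_2$ is read as $1$ if $d=1$. For $\alpha<2\wedge d$ we therefore have $V/U\asymp\varepsilon^{\mathsf D}(\log(1/\varepsilon))^{1-\iota}$. For $\alpha=2$ we have $U\le1$ and $\sigma_\Delta\asymp1$, so $U$ is negligible in (4.1).

a) We have $\log(1/\psi)\asymp\log T$. So (4.1) holds with $\delta=\varepsilon=A\psi$ for a large constant $A$, and $\mathcal R\le\varepsilon+2K\delta$. If $\Delta=0$, apply Theorem 4.1 to a sufficiently fine subsample.

For the lower bound, use Theorem 4.2 a) with $\varepsilon=\psi$ if $\alpha=2$ or if the first term of (4.2) is the larger one. Otherwise use Theorem 4.2 b) with $\eta=\mathsf D/2$ and $\varepsilon=\psi/A$.

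b) If $\psi\ge\Delta^\beta$, part a) applies. Otherwise (4.1) holds with $\delta=\varepsilon=A\Delta^\beta$, and Theorem 4.2 d) gives the matching lower bound.

c) Here $V/U\asymp1/\log(1/\varepsilon)$ if $\alpha=1$, and $V/U\asymp1$ if $\alpha>1$. Take $\delta=\varepsilon=e^{-c\sqrt T}$, respectively $\delta=\varepsilon=e^{-cT}$. The upper bound follows from Theorem 4.1 for a subsample so fine that $\sigma_\Delta^2\le U\varepsilon^2$ and $s_\Delta\vee\Delta\le c_0h_1$. The lower bound follows from Theorem 4.2 c) with the same $\varepsilon$. ∎

## D Proofs for Section 5

*Proof of Theorem 5.1.* Let $b\in\mathcal H(\theta\boldsymbol\beta^\circ)$. Let $\theta_-$ be the largest grid point not exceeding $\theta$, and put $\boldsymbol\beta^-=\theta_-\boldsymbol\beta^\circ$. On the event (C.1), the dense sequence of $\mathcal H(\boldsymbol\beta^-)$ has an accepted member. Since the classes are nested, $\hat b_{\rm adap}$ is accepted, and both $\hat b_{\rm adap}$ and $b$ belong to $\mathcal H(\boldsymbol\beta^-)$.

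By (4.1) and $U\ge\Delta$ we have $nV\ge1$, so $\log(1/\varepsilon)\le\mathsf k\log n$. As $1/\beta_i^--1/\beta_i\le1/\log n$, it follows that $\varepsilon^{1/\beta_i^-}\ge e^{-\mathsf k}h_i$. Hence the final bound in (C.3) holds for all $b'\in\mathcal H(\boldsymbol\beta^-)$ with a larger constant. This is the only place where the smoothness of $b'$ was used beyond its Lipschitz bound, so the rest of the proof of Theorem 4.1 applies. ∎

*Proof of Corollary 5.2.* Since $T\Delta\le1$, the first term of $\psi$ gives $\psi^{2+d/\beta}\ge\Delta^{2/\alpha}/(T\Delta)\ge cs_\Delta^2$. Hence $s_\Delta=o(\psi)$.

If $\alpha\ge1$, then $\Delta=O(s_\Delta)=o(\psi^{1/\beta})$. If $\alpha<1$, then $d-\alpha>1$, so $\Delta\le1/T=o(T^{-1/(d-\alpha)})=o(\psi^{1/\beta})$.

The sampling conditions of Theorem 4.1 b) therefore hold with $\varepsilon=C\psi$ for large $T$, and so does that of Corollary 4.3 a). The first condition in (4.1) holds for large $C$, as in the proof of that corollary. Both assertions now follow from Theorem 5.1 and Corollary 4.3 a). ∎
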